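\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\pk}[1]{\mathbb P\left\{#1\right\}}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\W}{\mathcal W}
\newcommand{\negl}{O(u^{-\infty})}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\title{Extrema of multi-dimensional Gaussian processes over ranges of subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}
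\maketitle

{\bf Abstract:} We find exact asymptotics of the joint ruin probability
$$
\varphi_T(u)=\pk{\cap_{i=1}^n\Big(\sup_{t\in[0,T]}\big(X_i(Y_i(t))-c_iY_i(t)\big)>a_iu\Big)},\qquad u\to\infty,
$$
where the $X_i$ are independent centered Gaussian processes with stationary increments, $(Y_1,\dots,Y_n)$ is an independent multivariate subordinator, $a_i,c_i>0$ and $T\le\infty$. Since the clocks $Y_i$ jump, the suprema run over random sets with gaps. For a wide class of dependent clocks, $\varphi_T(u)$ is asymptotic to a product of Pickands rates times a mixed moment of sojourn times. For heavy-tailed factor clocks and $T<\infty$, ruin needs up to $n$ big jumps, and we give an explicit sum over their possible arrangements. For a single fractional Brownian motion with $H\ne1/2$ we solve the finite-horizon problem for every subordinator. We also settle the open case $H<1/2$ of the supremum of fractional Laplace motion.

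\section{Introduction}

Let $X(t),t\ge0$, be a continuous centered Gaussian process with stationary increments. The tail of its supremum over an interval of independent random length was found in \cite{DZB} for regularly varying lengths and in \cite{AD} for Weibullian ones. A trend was added in \cite{DHJ}, and Ji and Peng \cite{JP} treated several processes on intervals of dependent lengths. One of the main motives for this line of work is the ruin probability
\begin{equation}\label{phi}
\varphi_T(u)=\pk{\cap_{i=1}^n\Big(\sup_{t\in[0,T]}Z_i(t)>a_iu\Big)},\qquad Z_i(t)=X_i(Y_i(t))-c_iY_i(t).
\end{equation}
Here business line $i$ has capital $a_iu$ and premium rate $c_i>0$, and runs on a random clock $Y_i$. If the clocks are continuous, line $i$ sees the interval $[0,Y_i(T)]$ and the results just quoted apply. In the standard models, however, the clocks are subordinators \cite{BPS,KMP,LS,Kim}, and a subordinator is continuous only if it is deterministic. Otherwise its range has gaps, is often fractal, and may miss the period in which ruin is most likely.

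Much less is known for such clocks. For one Brownian line, $Z_1$ is a L\'evy process and fluctuation theory is available; see \cite{Gri} and its references. For one fractional Brownian motion (fBm), \cite[Section 4.2]{DHJ} gives logarithmic asymptotics. For fBm without drift on a gamma clock, \cite[Section 5]{AD} gives exact asymptotics if $H>1/2$, and conjectures that for smaller $H$ the jumps affect the answer. Jasnovidov \cite{Jas} obtains exact asymptotics for one fBm, $T=\infty$ and a compound Poisson clock of finite variance, and asks what happens without this moment condition. For several Brownian lines on stable clocks, \cite[Example 3.3(iii)]{JP} gives only $\ln\varphi_T(u)\sim-2u\sum_ia_ic_i$, in which the clocks do not appear at all.

The aim of this paper is an exact theory for clocks with jumps. We prove three results.
\begin{itemize}
\item Theorem \ref{T1} reduces \eqref{phi} to a moment of the occupation measure of the clock. It needs neither densities nor regular variation of the clock, and it allows infinite means.
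\item Theorem \ref{T2} is explicit for heavy-tailed factor clocks and $T<\infty$. With continuous clocks one large value of $\vk Y(T)$ suffices for joint ruin \cite{JP}. With jumps, each clock has to land in a narrow window. This takes up to $n$ big jumps, and the polynomial order of $\varphi_T$ can be discontinuous in the capital allocation $\vk a$.
\item Theorem \ref{T3} treats one fBm with no assumption on the subordinator. For fractional Laplace motion with $H<1/2$, the tail of the supremum turns out to be $1/(2H)$ times the tail of the terminal value. This confirms the conjecture of \cite{AD} for $H<1/2$.
\end{itemize}
As in \cite{JP}, the $X_i$ are independent and all dependence comes from the clocks. We do not treat several light-tailed clocks on a finite horizon.

The proofs rest on a last-exit formula for the crossing probability that is uniform over all sets of times (Proposition \ref{P}). It can therefore be averaged over the range of the clock, even when only rare ranges matter. Its proof uses the double-sum method \cite{Pit}, of which a uniform version appears in \cite{DHL}. Last-exit and change-of-measure representations of Pickands constants go back to \cite{Alb,DY}, and for Brownian motion our Pickands rate occurs in \cite{Jas}. We also use Vitale's Gaussian form of the Wills functional \cite{Vit}, and Lifshits' idea \cite{Lif} of comparing Gaussian tails with Laplace transforms. Counting the big jumps needed for a rare event is a known principle; see \cite{RBZ}.

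\medskip
{\it Organization of the paper}: Section 2 fixes notation. Section 3 states the multi-dimensional results and Section 4 the result for arbitrary subordinators. They are proved in Sections 5 and 6. The Appendix, which depends only on Section 2, collects the properties of the Wills functional.

\section{Notation and Preliminaries}

Limits are taken as $u\to\infty$ unless stated otherwise. The letters $C$ and $\eta$ denote large and small positive constants that may change from line to line, and $f\asymp g$ means $\eta g\le f\le Cg$. A quantity is {\it negligible}, written $\negl$, if it is $O(u^{-K})$ for every $K$. An event is negligible if its probability is. We write $\|\cdot\|_r$ for the $L^r$ norm and $\Psi$ for the standard normal tail.

Let $X$ be a continuous centered Gaussian process with stationary increments and $X(0)=0$. Following Dieker \cite{Die}, we assume that $\sigma^2(t)=\Var X(t)$ satisfies:
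\begin{itemize}
\item[\bf C1:] $\sigma$ is continuous on $[0,\infty)$ and positive on $(0,\infty)$;
\item[\bf C2:] at infinity, $\sigma$ varies regularly with an index $H\in(0,1)$;
\item[\bf C3:] at zero, $\sigma$ varies regularly with an index in $(0,1)$;
\item[\bf C4:] for large $t$, $\sigma^2$ has two continuous derivatives, both monotone.
\end{itemize}
The fBm $B_H$ is the case $\sigma(t)=t^H$. Potter's bounds and the monotone density theorem \cite{BGT} give
\begin{gather}
C^{-1}(t/s)^{\eta}\le\sigma(t)/\sigma(s)\le C(t/s)^{1-\eta},\qquad 0<s\le t,\label{pot}\\
t\sigma'(t)/\sigma(t)\to H,\qquad t^2\sigma''(t)/\sigma(t)\to H(H-1),\qquad t\to\infty.\label{der}
\end{gather}
For a level $u$, a rate $c>0$ and $A\subset[0,\infty)$, put $\psi(A)=\pk{X(s)-cs>u\text{ for some }s\in A}$ and
$$
b(s)=\frac{u+cs}{\sigma(s)},\qquad p(s)=\Psi(b(s)),\qquad\theta(s)=\frac{u+cs}{\sigma^2(s)},
$$
with $p(0)=p(\infty)=0$. Let $s_*$ minimize $b$, and set
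$$
m=b(s_*),\qquad\theta_*=\theta(s_*),\qquad w=\frac{\sigma(s_*)}{c}\sqrt{\frac{H}{1-H}},\qquad\tau=\frac{H}{c(1-H)}.
$$
Ruin is most likely in a window of width $w$ around $s_*\sim\tau u$. For fBm, $s_*=\tau u$ exactly.

For $\theta>0$, the {\it Wills functional} of a bounded set $A\subset[0,\infty)$ is
$$
\W_\theta(A)=\E\sup_{s\in A}\exp\big(\theta X(s)-\theta^2\sigma^2(s)/2\big),\qquad \W_\theta(\emptyset)=0.
$$
If $A$ is random, this expectation is over $X$ only. Up to constants, $\W_\theta(A)$ is the number of intervals of length $\delta_\theta=\min\{t:\theta\sigma(t)=1\}$ needed to cover $A$ (Lemma \ref{A2}).

A subordinator is a L\'evy process with nondecreasing coordinates, none of them identically zero. For a one-dimensional subordinator $Y$, write $Y[s,t]=\{Y(v):s\le v\le t\}$ and $\E e^{-xY(t)}=e^{-t\Phi(x)}$. By Markov's inequality,
\begin{equation}\label{mar}
\pk{Y(t)\ge x}\le2t\Phi(1/x),\qquad\pk{Y(t)\le x}\le e^{1-t\Phi(1/x)}.
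\end{equation}
The {\it Pickands function} and {\it Pickands rate} of $X(Y(\cdot))$ are
$$
F_\theta(t)=\E\,\W_\theta(Y[0,t]),\qquad\kappa(\theta)=\lim_{t\to\infty}F_\theta(t)/t.
$$
By Lemma \ref{A3}, $F_\theta$ is concave, the limit exists, and $\kappa(\theta)\asymp\Phi(1/\delta_\theta)$. If $X=B_H$ and $Y(t)=t$, then $\kappa(\sqrt2)$ is the classical Pickands constant.

\section{Main results}

{\bf Assumption I:} $X_1,\dots,X_n$ are independent and satisfy {\bf C1}--{\bf C4}. The subordinator $\vk Y=(Y_1,\dots,Y_n)$, with L\'evy measure $\nu$, is independent of them. All $a_i$ and $c_i$ are positive.

\medskip
We write $\psi_i,p_i,s_i,m_i,\theta_i,w_i$ for $\psi,p,s_*,m,\theta_*,w$ computed from $X_i$, the rate $c_i$ and the level $a_iu$. Further, $\Phi_i$ is the exponent of $Y_i$, and $\W_i,\delta_i,\kappa_i$ are the Wills functional, the scale $\delta_\theta$ and the Pickands rate of line $i$ at $\theta=\theta_i$. Finally $\tau_i=a_iH_i/(c_i(1-H_i))$, so that $s_i\sim\tau_iu$.

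\begin{theo}\label{T1}
Let Assumption {\bf I} and one of the following hold.
\begin{itemize}
\item[(i)] $T=\infty$, and for some $\alpha,\varepsilon>0$, all $i,j$ and all large $u$,
\begin{gather}
\Phi_i(xy)\le Cx^\alpha\Phi_i(y),\qquad x,y\in(0,1],\label{low}\\
\Phi_j(1/w_j)\le u^{-\varepsilon}\kappa_i.\label{sep}
\end{gather}
\item[(ii)] $T<\infty$, $\E|\vk Y(1)|^\alpha<\infty$ for some $\alpha>0$, $\kappa_i\to\infty$ for all $i$, and for all large $u$,
\begin{equation}\label{reach}
\pk{Y_i[0,T]\text{ meets }[s_i-w_i,s_i+w_i]\text{ for every }i}\ge u^{-C}.
\end{equation}
\end{itemize}
Then
\begin{equation}\label{soj}
\varphi_T(u)\sim\Big(\prod_{i=1}^n\kappa_i\Big)\,\E\prod_{i=1}^n\int_0^Tp_i(Y_i(t))\,dt.
\end{equation}
\end{theo}

\begin{remark}\label{R1}
The expectation in \eqref{soj} is the mean product of the times that the $Z_i$ spend above their levels.

Condition \eqref{low} holds if $Y_i(1)$ has a finite mean, or a regularly varying tail of negative index. Given \eqref{low}, condition \eqref{sep} is automatic in three cases: $n=1$; $\sigma_i^2(u)=O(u)$ for all $i$; and $\sigma_i\asymp\sigma_j$ at infinity with $\Phi_i\asymp\Phi_j$ at zero for all $i,j$. This follows from $\kappa_i\ge\eta\Phi_i(1/(\delta_i\vee1))$ and $w_i\ge u^\eta(\delta_i\vee1)$ (Lemma \ref{L1}). In the second case the $\delta_i$ are bounded. In the third, $w_i\asymp w_j$ and $\delta_i\vee1\asymp\delta_j\vee1$. Thus (i) involves only the marginals, and the dependence between the clocks is arbitrary.

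In (ii), $\kappa_i\to\infty$ means that $\sigma_i^2(u)=o(u)$ and $Y_i$ is not compound Poisson.
\end{remark}

\begin{cor}\label{C1}
Under Assumption {\bf I}, if $\mu_i=\E Y_i(1)<\infty$ for all $i$, then
$$
\varphi_\infty(u)\sim\prod_{i=1}^n\frac{\sqrt{2\pi}\,\kappa_iw_i}{\mu_i}\,\Psi(m_i).
$$
\end{cor}

For $n=1$ and $Y(t)=t$ this is Dieker's theorem for a linear trend \cite[Proposition 2]{Die}, with its three regimes in one formula. For one fBm and a compound Poisson clock of finite variance it is the result of \cite{Jas}. With infinite means the dependence between the clocks becomes visible.

\begin{example}\label{E1}
Let the $X_i$ be fBm's with the same index $H$, run on one common clock with $\Phi(x)=x^\beta$, $0<\beta<1$. Suppose that $0=\tau_0<\tau_1<\dots<\tau_n$. With the constant $\mathcal H_{H,\beta}=\kappa(1)\in(0,\infty)$,
$$
\varphi_\infty(u)\sim\prod_{i=1}^n\frac{\sqrt{2\pi}\,\mathcal H_{H,\beta}\,\theta_i^{\beta/H}w_i}{\Gamma(\beta)\,((\tau_i-\tau_{i-1})u)^{1-\beta}}\,\Psi(m_i).
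$$
\end{example}

We turn to a finite horizon with arbitrary Hurst indices. The next assumption covers the factor models $\vk Y=\sum_k\vk v_kS_k$ with independent heavy-tailed subordinators $S_k$. It places no restriction on the drift or the small jumps.

\medskip
{\bf Assumption II:} For Borel sets $B$ outside some ball,
$$
\nu(B)=\sum_{k=1}^d\int_0^\infty1_B(x\vk v_k)f_k(x)\,dx.
$$
Here $\vk v_k\in[0,\infty)^n\setminus\{\vk0\}$, all coordinates of $\sum_k\vk v_k$ are positive, and $f_k$ varies regularly at infinity with index $-1-\alpha_k<-1$.

\begin{de}
A {\it scheme} of length $N$ consists of types $k_1,\dots,k_N\in\{1,\dots,d\}$ and a map $j:\{1,\dots,n\}\to\{1,\dots,N\}$ with $v_{k_{j(i)},i}>0$ for all $i$. Its $n\times N$ matrix $M$ has entries
$$
M_{il}=v_{k_l,i}\,1(l\le j(i)).
$$
Let $j'(i)$ be the least $l>j(i)$ with $v_{k_l,i}>0$, or $N+1$ if there is none. The scheme is a {\it route} if $M$ has rank $N$ and $M\vk x=\vk\tau$ has a solution $\vk x^*$ with positive coordinates.
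\end{de}

Along a route the clock makes the jumps $ux_l^*\vk v_{k_l}$ in order. Line $i$ enters its window at jump $j(i)$ and leaves it at jump $j'(i)$. Put $\Sigma=\mathrm{diag}(w_1^2,\dots,w_n^2)$, $\vk s=(s_1,\dots,s_n)$ and, with $t_{N+1}=T$,
$$
\Theta(u)=\int_{0<t_1<\dots<t_N<T}\E\prod_{i=1}^n\W_i\big(Y_i[t_{j(i)},t_{j'(i)}]\big)\,d\vk t.
$$

\begin{theo}\label{T2}
Let $T<\infty$ and let Assumptions {\bf I} and {\bf II} hold. The set of routes is finite and nonempty. If
\begin{equation}\label{cen}
\min_{\vk x\in\mathbb R^N}|\Sigma^{-1/2}(M\vk x-\vk s)|\to0\quad\text{for every route},
\end{equation}
then
\begin{equation}\label{routes}
\varphi_T(u)\sim\Big(\prod_{i=1}^n\Psi(m_i)\Big)\sum_{\mathrm{routes}}\frac{(2\pi)^{N/2}\,\Theta(u)}{\sqrt{\det(M^{\top}\Sigma^{-1}M)}}\prod_{l=1}^Nf_{k_l}(ux_l^*).
\end{equation}
\end{theo}

\begin{remark}
Condition \eqref{cen} always holds for fBm's, since then $\vk s=u\vk\tau$. For general $X_i$ it holds for all $\vk a$ outside finitely many hyperplanes, since then every route has $N=n$.

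The proof shows that $\Theta(u)\asymp\prod_i(1+\kappa_i)$. If all $H_i>1/2$, then $\theta_i\to0$ and $\Theta(u)\to T^N/N!$. If $\kappa_i\to\infty$, Lemma \ref{A3} lets us replace the $i$th factor in $\Theta$ by $\kappa_i(t_{j'(i)}-t_{j(i)})$. If all $H_i$ equal $H$, only the routes minimizing $\sum_l(\alpha_{k_l}+1-H)$ contribute.
\end{remark}

We end this section with the model of \cite[Example 3.3(iii)]{JP}.

\begin{example}\label{E2}
Let the $X_i$ be standard Brownian motions and $Y_i=S_0+S_i$. Here the $S_k$ are independent $\alpha_k$-stable subordinators, $\alpha_0<\min_{i\ge1}\alpha_i$, and $S_0$ has L\'evy density $\ell_0x^{-1-\alpha_0}$. Let $z_1<\dots<z_g$ be the distinct values among the ratios $a_i/c_i$. Put $z_0=0$ and $G_l=\{i:a_i/c_i=z_l\}$. Then, for $T<\infty$,
$$
\varphi_T(u)\sim\mathcal K\,u^{-g(\alpha_0+1/2)-n/2}\exp\Big(-2u\sum_{i=1}^na_ic_i\Big),
$$
where, with $t_{g+1}=T$,
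\begin{align*}
\mathcal K={}&\prod_{i=1}^n(8\pi a_ic_i)^{-1/2}\prod_{l=1}^g\frac{\ell_0}{(z_l-z_{l-1})^{1+\alpha_0}}\Big(\frac{2\pi z_l}{\sum_{i\in G_l}c_i^2}\Big)^{1/2}\\
&\times\int_{0<t_1<\dots<t_g<T}\ \prod_{l=1}^g\E\exp\Big(\sum_{i\in G_l}2c_i\sup_{t\le t_{l+1}-t_l}Z_i(t)\Big)d\vk t.
\end{align*}
So there is one big jump for each distinct ratio $a_i/c_i$. Replacing the ranges by the intervals $[0,Y_i(T)]$ gives the power $u^{-\alpha_0}$ instead, which is never the true order.
\end{example}

\section{Ruin probability under an arbitrary subordinator}

In this section $n=1$, $a_1=1$ and $Z(t)=B_H(Y(t))-cY(t)$. The tail of the clock may be light, heavy or irregular, so ruin need not occur near $s_*$. We omit $H=1/2$, where $Z$ is a L\'evy process. Let $F_\theta'$ be the right derivative of $F_\theta$, with $F'_\theta(\infty)=\kappa(\theta)$.

\begin{theo}\label{T3}
Let $c>0$ and let $Y$ be any subordinator independent of $B_H$.
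\begin{itemize}
\item[(i)] If $H>1/2$ and $T<\infty$, then $\varphi_T(u)\sim\pk{Z(T)>u}$.
\item[(ii)] If $H<1/2$, then, uniformly over all subordinators and all $T\in(0,\infty]$,
\begin{equation}\label{univ}
\varphi_T(u)\sim\E\,p(Y(T))+\E\int_0^Tp(Y(t))\,F'_{\theta(Y(t))}(T-t)\,dt.
\end{equation}
The integrand is read as $0$ when $Y(t)=0$. For fixed $Y$ and $T<\infty$, \eqref{univ} also holds with $c=0$, provided $Y(1)$ has a finite exponential moment.
\end{itemize}
\end{theo}

The first term in \eqref{univ} is $\pk{Z(T)>u}$. The second accounts for paths whose last exceedance occurs at a time $t<T$. For fractional Laplace motion the two terms have the same order.

\begin{cor}\label{C2}
Let $H<1/2$ and $T<\infty$, and let $Y(t)$ have the gamma density $y^{t-1}e^{-y}/\Gamma(t)$. Then
$$
\lim_{u\to\infty}\frac{\varphi_T(u)}{\pk{Z(T)>u}}=\begin{cases}1/(2H),&c=0,\\(1-H)/H,&c>0.\end{cases}
$$
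\end{cor}

\section{Proof of main results}

We first study a single line and a deterministic set of times. Put
$$
q=p/\Psi(m),\qquad J=[s_*-w\log u,\ s_*+w\log u],\qquad\varrho=w/\log^2u,\qquad\delta=\delta_{\theta_*}.
$$

\begin{lem}\label{L1}
For large $u$ the following hold.
\begin{itemize}
\item[(a)] $s_*\sim\tau u$, and each of $m$, $w$ and $w/\delta$ lies between $u^\eta$ and $u^C$.
\item[(b)] $q(s_*+wz)\to e^{-z^2/2}$ locally uniformly in $z$, and $q(s_*+wz)\le e^{-z^2/4}$ for $|z|\le2\log u$.
\item[(c)] $b^2(t)-b^2(s)\to0$ and $q(t)\sim q(s)$, uniformly for $s\in J$ and $|t-s|\le\varrho$.
\item[(d)] $\psi(J^c)/\Psi(m)$ and $\sum_{k\ge0}\sup_{[k,k+1]\setminus J}q$ are negligible.
\end{itemize}
In particular,
\begin{equation}\label{ins}
q(t)=(1+o(1))q(s)+\negl\quad\text{uniformly for }s,t\ge0,\ |t-s|\le\varrho.
\end{equation}
\end{lem}

\pf{Lemma \ref{L1}} Locally uniformly in $x>0$, $b(xu)\sigma(u)/u\to(1+cx)/x^H$, and the limit has its unique minimum at $\tau$. By \eqref{pot}, $b\ge2b(\tau u)$ outside $[u/L,Lu]$ for a large constant $L$. Hence $s_*\sim\tau u$, $m\asymp u/\sigma(u)$ and $w\asymp\sigma(u)\asymp u/m$. Since $\sigma(s_*)/\sigma(\delta)=m$, \eqref{pot} gives $m^{1+\eta}\le u/\delta\le m^C$. This proves (a).

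By \eqref{der}, $w^2(b^2/2)''(xu)$ converges locally uniformly to a continuous function of $x$, which equals $1$ at $\tau$. Taylor's formula at $s_*$ gives, for $s=s_*+wz$ with $|z|\le2\log u$,
$$
b^2(s)-m^2=(1+o(1))z^2,\qquad|(b^2)'(s)|\le C\log u/w.
$$
Convexity of $b^2$ near $\tau u$ and uniqueness of the limiting minimum give $b^2-m^2\ge\frac12\log^2u$ off $J$. Now use $\Psi(x)\sim e^{-x^2/2}/(x\sqrt{2\pi})$ and $q\le e^{-(b^2-m^2)/2}$. We get (b), (c) and $\sup_{J^c}q=\negl$.

For $L$ large, \eqref{pot}, Dudley's entropy bound and the Borell--TIS inequality give
$$
\psi([0,u/L])\le e^{-m^2},\qquad\psi([2^kLu,2^{k+1}Lu])\le e^{-2^{k\eta}m^2},\quad k\ge0.
$$
This proves the second claim in (d), and it leaves $[u/L,Lu]\setminus J$ for the first. Cut this set into intervals of length at most $u^{-K}$. For $K$ large, $X$ oscillates by more than $1/\theta_*$ on such an interval with probability at most $e^{-m^2}$. Otherwise, ruin in an interval with left end $s$ forces $X(s)>u+cs-1/\theta_*$. This has probability at most $Cp(s)$, because $\theta_*\sigma(s)\asymp b(s)$. Summing over the $O(u^{K+1})$ intervals proves (d). \QED

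For a sequence $y_1\le\dots\le y_N$, define the {\it last-exit weights}
\begin{equation}\label{e}
e_\theta(k)=\W_\theta(\{y_k,\dots,y_N\})-\W_\theta(\{y_{k+1},\dots,y_N\}).
\end{equation}
They are nondecreasing in $\theta$ by Lemma \ref{A2}(a). All three theorems rest on the next result.

\begin{prop}\label{P}
Let $\mathcal D=J$. If $X=B_H$ with $H<1/2$, one may instead take $\mathcal D=(0,\infty)$, or take $c=0$ and $\mathcal D=(0,u^\zeta]$ with $\zeta<1/H$. Let $\varepsilon_u\to0$. Then
$$
\psi(\{y_1,\dots,y_N\})\sim\sum_{k=1}^Np(y_k)\,e_{\vartheta_k}(k),
$$
uniformly over all $N$, all $y_1\le\dots\le y_N$ in $\mathcal D$, and all $\vartheta_k$ with $|\vartheta_k/\theta(y_k)-1|\le\varepsilon_u$.
\end{prop}

\pf{Proposition \ref{P}} Put $G(s)=\theta(s)X(s)$ and $\gamma(s,t)=\Var(G(t)-G(s))$. Then $\Var G(s)=b^2(s)$, and ruin at $s$ means $G(s)>b^2(s)$. On $\mathcal D$ we have $\inf b\to\infty$ and $|s\theta'(s)|\le C\theta(s)$. Write
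\begin{equation}\label{dec}
G(t)-G(s)=\theta(t)(X(t)-X(s))+(\theta(t)-\theta(s))X(s).
\end{equation}
By \eqref{pot}, for $s<t\le2s$ the last term has standard deviation at most $C\theta(s)\sigma(t-s)((t-s)/s)^\eta$.

{\it Step 1: cells.} We cover $\mathcal D$ by consecutive intervals $I_j$, called cells, with two properties.
\begin{itemize}
\item[(P1)] For fixed $K$, uniformly on any $K$ consecutive cells, $b^2$ varies by $o(1)$, and $s$ and $\theta(s)$ vary by factors $1+o(1)$. The cell containing $s$ has length $\asymp\delta_{\theta(s)}$.
\item[(P2)] $\gamma(s,t)\ge\eta|j-l|^\eta$ for $s\in I_j$, $t\in I_l$ and $|j-l|\ge2$.
\end{itemize}
For $\mathcal D=J$ take cells of length $\delta$. Both properties follow from Lemma \ref{L1}, \eqref{pot} and \eqref{dec}.

In the other cases take unit intervals in the coordinate $z$ given by $dz=ds/\delta_{\theta(s)}=b(s)^{1/H}ds/s$. Since $|sb'(s)|\le b(s)$, on $K$ cells $\log s$ varies by $O(b^{-1/H})$ and $b^2$ by $O(b^{2-1/H})$. As $H<1/2$, (P1) follows. For (P2), let $s<t$ and $\bar b=b(s)\vee b(t)=\max_{[s,t]}b$. The correlation $r$ of $B_H(s)$ and $B_H(t)$ satisfies $1-r\ge\eta(1-s/t)^{2H}$. Hence
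$$
\gamma(s,t)=(b(s)-b(t))^2+2b(s)b(t)(1-r)\ge\eta\bar b^2(1-s/t)^{2H},\qquad z(t)-z(s)\le\bar b^{1/H}\log(t/s).
$$
This gives (P2) at once if $t\le2s$. If $t>2s$, use also $\bar b\ge(t/s)^{H/2}$, which holds for large $u$ by the formula for $b$.

{\it Step 2: one block.} Let $A$ be a nonempty finite subset of $K$ consecutive cells. Put $s_0=\min A$, $b_0=b(s_0)$, and let $\theta=(1+o(1))\theta(s_0)$. We claim that, uniformly in $A$,
\begin{equation}\label{loc}
\psi(A)=p(s_0)(\W_\theta(A)+o(1)).
\end{equation}
Write $G(s)=(1+\beta(s))G(s_0)+\widetilde G(s)$ with $\widetilde G$ independent of $G(s_0)$. Then
$$
\beta(s)=\frac{b^2(s)-b_0^2-\gamma(s_0,s)}{2b_0^2}=O(b_0^{-2}).
$$
Conditioning on $\widetilde G$ gives
$$
\psi(A)=\E\,\Psi(b_0-\Xi/b_0),\qquad\Xi=\max_{s\in A}\frac{\widetilde G(s)-\gamma(s_0,s)/2-(b^2(s)-b_0^2)/2}{1+\beta(s)}\ge0.
$$
By \eqref{dec} and (P1), the difference between $\Xi$ and $\max_{s\in A}\{\theta(X(s)-X(s_0))-\theta^2\sigma^2(s-s_0)/2\}$ tends to zero in probability, uniformly in $A$. Both variables have uniform Gaussian tail bounds, by the inequalities of Dudley and Borell--TIS. Finally, for $x\ge0$ the ratio $\Psi(b_0-x/b_0)/\Psi(b_0)$ is at most $e^{2x}$ and tends to $e^x$ locally uniformly. With the translation invariance of $\W_\theta$, this proves \eqref{loc}.

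{\it Step 3: two cells.} Let $b_j$ and $p_j$ be the values of $b$ and $p$ at the left end of $I_j$. Ruin in both $I_j$ and $I_l$ implies that, for some $s\in I_j$ and $t\in I_l$, the variable $\overline G=(G(s)+G(t))/2$ exceeds $g=(b^2(s)+b^2(t))/2$. We have $g-\frac12\Var\overline G=g/2+\gamma(s,t)/8$. Also $\E\sup_{I_j\times I_l}\overline G\le C$, by \eqref{dec} and Dudley's bound. Lemma \ref{A1} and (P2) give
\begin{equation}\label{two}
\pk{\text{ruin in }I_j\text{ and in }I_l}\le\Psi\Big(\sqrt{(b_j\wedge b_l)^2+\eta|j-l|^\eta-C}\Big)\le Ce^{-\eta|j-l|^\eta}(p_j+p_l).
\end{equation}

{\it Step 4: summation.} Let $A=\{y_1,\dots,y_N\}$, let $\mathcal J$ index the cells meeting $A$, and put $P=\sum_{j\in\mathcal J}p_j$. For a large constant $K_0$, some residue class modulo $K_0$ carries at least $P/K_0$ of this sum. Bonferroni's inequality on that class and \eqref{two} give
\begin{equation}\label{nA}
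\psi(A)\ge\eta P.
\end{equation}
Now group the cells into blocks of $K$ consecutive cells. Let $d_j$ be the number of cells between $I_j$ and the nearer end of its block. Averaging over the $K$ possible groupings, we find one with
\begin{equation}\label{shift}
\sum_{j\in\mathcal J}p_je^{-\eta d_j^\eta}\le CP/K,
\end{equation}
where $C$ does not depend on $K$. For a block $B$ meeting $A$, let $p_B=p(\min(A\cap B))$. Let $\theta_B^-$ and $\theta_B^+$ be the least and greatest $\vartheta_k$ with $y_k\in B$. Bonferroni's inequality, \eqref{loc}, \eqref{two} and \eqref{shift} give, for either sign,
$$
\Big|\psi(A)-\sum_Bp_B\W_{\theta_B^\pm}(A\cap B)\Big|\le(C/K+o(1))P.
$$
The sum of $e_\theta(k)$ over $y_k\in B$ telescopes. So monotonicity in $\theta$ and Lemma \ref{A2}(b) give
$$
\W_{\theta_B^-}(A\cap B)-C\sum_{j\in\mathcal J,\,I_j\subset B}e^{-\eta d_j^\eta}\le\sum_{y_k\in B}e_{\vartheta_k}(k)\le\W_{\theta_B^+}(A\cap B).
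$$
Multiply by $p_B$, sum over $B$, and use (P1) and \eqref{shift}. We find that $\sum_kp(y_k)e_{\vartheta_k}(k)$ differs from $\psi(A)$ by at most $(C/K+o(1))P$. Since $K$ is arbitrary, \eqref{nA} completes the proof. \QED

\begin{lem}\label{L2}
Let $N\le u^C$, and let the sets $A_k\subset[y_k,y_k+\varrho]$, $k\le N$, satisfy $\sup A_k\le\inf A_{k+1}$. Write $\W=\W_{\theta_*}$, and let $C_0$ be the constant of Lemma \ref{A2}. Uniformly in these sets,
$$
(1-o(1))\sum_kq(y_k)(\W(A_k)-C_0)_+-\negl\le\frac{\psi(\cup_kA_k)}{\Psi(m)}\le(1+o(1))\sum_kq(y_k)\W(A_k)+\negl.
$$
If $N=1$, the term $C_0$ can be omitted.
\end{lem}

\pf{Lemma \ref{L2}} By continuity of $X$ we may take the sets finite. For the upper bound use subadditivity of $\psi$, Lemma \ref{L1}(c),(d), and Proposition \ref{P} for each $A_k\cap J$ with $\vartheta\equiv\theta_*$.

For the lower bound, discard the sets not contained in $J$. For them $q(y_k)=\negl$ and $\W(A_k)\le u^C$. Apply Proposition \ref{P} to the union of the others. The weights of the points of $A_k$ add up to $\W(A_k\cup B)-\W(B)$, where $B$ is the union of the later sets. By Lemma \ref{A2}(b) this is at least $(\W(A_k)-C_0)_+$. It equals $\W(A_k)$ if $B$ is empty. \QED

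We return to $n$ lines and attach the index $i$ to $q$, $J$ and $\varrho$. Put $Q_i=\psi_i(Y_i[0,T])/\Psi(m_i)$. Conditioning on $\vk Y$ gives
\begin{equation}\label{cond}
\varphi_T(u)=\Big(\prod_i\Psi(m_i)\Big)\E\prod_iQ_i.
\end{equation}
By Lemmas \ref{L1} and \ref{L2}, $Q_i\le u^C$.

\pf{Theorem \ref{T1}} Put $R_i=\kappa_i\int_0^Tq_i(Y_i(t))dt$. We must show that $\E\prod_iQ_i\sim\E\prod_iR_i$. By \eqref{mar}, the time $Y_i$ spends in a unit interval has uniformly bounded moments. Hence $\|R_i\|_r\le u^C$ for each $r$, and the part of $R_i$ coming from $J_i^c$ has negligible $L^r$ norm. All variables below have polynomially bounded moments, so negligible events contribute $\negl$.

{\it Step 1: a lower bound.} We show that \eqref{reach} also holds in case (i). Fix a small $\beta>0$. Call line $j$ active while its remaining distance $d_j=s_j-Y_j$ exceeds $1/\beta$. Choose an active line $i$ maximizing $\Phi_i(1/d_i)$, and run the clock for the time $h=1/(16n\Phi_i(1/d_i))$.

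By \eqref{mar} and concavity of $\Phi_j$, an active line $j$ moves by $d_j/2$ or more with probability at most $1/(4n)$. By \eqref{mar} and \eqref{low}, line $i$ moves by at most $\beta d_i$ with probability at most $\exp(1-\eta\beta^{-\alpha})\le1/4$. So with probability at least $1/2$, no active line passes its target and $d_i$ shrinks by the factor $1-\beta$. After $O(\log u)$ such steps every line has visited $[s_j-1/\beta,s_j]$. The Markov property now gives \eqref{reach}.

In both cases, therefore, $\E\prod_iQ_i\ge u^{-C}$ by Lemma \ref{L1}(b). Additive errors $O(u^{-K})$ with $K$ large can be ignored.

{\it Step 2: cutting the path in case (i).} Put $\rho_j=u^{-\varepsilon/3}w_j$ and $\lambda=u^{2\varepsilon/3}\max_j\Phi_j(1/w_j)$. By concavity and \eqref{sep},
$$
\Phi_j(1/\rho_j)=o(\lambda),\qquad\lambda=o(\kappa_i)\qquad\text{for all }i,j.
$$
Call a jump $\vk x$ big if $x_j>\rho_j$ for some $j$. Big jumps have rate $o(\lambda)$. Cut the path at the big jumps and at the points of an independent Poisson process of rate $\lambda$. Piece $k$ is the path of increments strictly between two successive cuts. Let $D_k$ be its duration, $\vk\Delta_k$ its displacement, and $\vk y_k$ the position at its start. Let $\xi_{k,i}$ be $\W_i$ of the range of its $i$th coordinate. The pieces are i.i.d.\ and independent of the jumps made at the cuts.

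Without its big jumps, $Y_i$ has $\log\E e^{Y_i(1)/\rho_i}\le C\Phi_i(1/\rho_i)=o(\lambda)$. Hence $\E e^{\Delta_{k,i}/\rho_i}\le2$. Take $K$ large. Off a negligible event, $\Delta_{k,i}\le\varrho_i/n$ for all $i$ and all $k\le u^K$. Also, by \eqref{mar}, off a negligible event every $Y_i$ has passed $J_i$ after $u^K$ pieces. For an array $\zeta=(\zeta_{k,i})$ put
$$
S(\zeta)=\E\prod_{i=1}^n\sum_{k\le u^K}q_i(y_{k,i})\zeta_{k,i}.
$$
We use the three arrays $\zeta^+_{k,i}=\xi_{k,i}$, $\zeta^-_{k,i}=(\xi_{k,i}-C_0)_+$ and $\zeta^0_{k,i}=\kappa_iD_k$. By Lemma \ref{L2} and \eqref{ins}, up to negligible terms,
\begin{equation}\label{sand}
(1-o(1))S(\zeta^-)\le\E\prod_iQ_i\le(1+o(1))S(\zeta^+),\qquad\E\prod_iR_i=(1+o(1))S(\zeta^0).
\end{equation}

{\it Step 3: comparing the arrays.} Let $D$ be the first point of the auxiliary Poisson process. Lemma \ref{A3} gives $\|\W_i(Y_i[0,D])-\kappa_iD\|_{2n}=o(\kappa_i/\lambda)$. The first piece is an initial part of the path on $[0,D]$, and it is the whole of it with probability tending to one. By H\"older's inequality, $\|\zeta^\pm_{k,i}-\zeta^0_{k,i}\|_n=o(\kappa_i/\lambda)$. Since $\lambda^n\E\prod_iD_{k_i}\asymp1$, it follows that
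\begin{equation}\label{mom}
\E\prod_i\zeta^\pm_{k_i,i}\sim\E\prod_i\zeta^0_{k_i,i}\qquad\text{uniformly in }(k_1,\dots,k_n).
\end{equation}
Expand $S(\zeta)$ as a sum over $(k_1,\dots,k_n)$. In a given term, let $\widetilde{\vk y}_k$ be the positions obtained by deleting the displacements of the pieces $k_1,\dots,k_n$. They are independent of these pieces. Off a negligible event, $|\widetilde y_{k,i}-y_{k,i}|\le\varrho_i$. So \eqref{ins} gives, uniformly and for all three arrays,
$$
\E\prod_iq_i(y_{k_i,i})\zeta_{k_i,i}=(1+o(1))\,\E\Big[\prod_iq_i(\widetilde y_{k_i,i})\Big]\,\E\Big[\prod_i\zeta_{k_i,i}\Big]+\negl.
$$
There are at most $u^{nK}$ terms, so \eqref{mom} yields $S(\zeta^\pm)=(1+o(1))S(\zeta^0)+\negl$. With \eqref{sand} and Step 1 this proves case (i).

{\it Step 4: case (ii).} Now call a jump big if its norm exceeds $\rho=\min_i\sqrt{w_i}$. By the moment assumption, big jumps have rate $\bar\nu\le u^{-\eta}$. Let $N$ be their number in $[0,T]$ and $t_1<\dots<t_N$ their times, with $t_0=0$ and $t_{N+1}=T$. Let $\vk y_k$ be the sum of the first $k$ of them, and let $\vk Y^\circ$ be $\vk Y$ without its big jumps. We record three facts.
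\begin{itemize}
\item[(F1)] For each $K$ there is a constant $N_0$ with $\pk{N>N_0}=O(u^{-K})$.
\item[(F2)] $\E e^{|\vk Y^\circ(T)|/\rho}\le C$. So $Y_i^\circ(T)\le\varrho_i$ for all $i$, off a negligible event.
\item[(F3)] $\vk Y^\circ$ is independent of the big jumps. On $[0,T]$ it has the law of $\vk Y$ given $N=0$, and $\pk{N=0}\to1$.
\end{itemize}
Put $D_k=t_{k+1}-t_k$ and $\xi_{k,i}=\W_i(Y_i^\circ[t_k,t_{k+1}])$. Define $S(\zeta)$ as before, summing over $0\le k\le N$ on the event $N\le N_0$. By (F1) and (F2), \eqref{sand} holds up to errors that can be ignored. Given $N$, the times are uniform order statistics, and $(D_k,\xi_{k,i})_{k,i}$ is independent of $(\vk y_k)_k$. By Lemma \ref{A3}, (F3) and $\kappa_i\to\infty$, we have $\xi_{k,i}/\kappa_i-D_k\to0$ in $L^n$ given $N$. So \eqref{mom} holds given $N$, for each $N\le N_0$. Hence $S(\zeta^\pm)\sim S(\zeta^0)$, which proves case (ii). \QED

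\pf{Corollary \ref{C1}} A finite mean gives \eqref{low}. The overshoots of $Y_i$ over high levels are tight. Apply the law of large numbers from the first passage over $s_i-Lw_i$, let $L\to\infty$, and use Lemma \ref{L1}(b),(d). This gives
$$
w_i^{-1}\int_0^\infty q_i(Y_i(t))dt\to\sqrt{2\pi}/\mu_i
$$
in every $L^r$, because the time spent in an interval of length $w_i$ has $L^r$ norm $O(w_i)$.

Now apply Theorem \ref{T1} to $r$ independent copies of $X_i$ on the same clock $Y_i$. Condition \eqref{sep} holds by Remark \ref{R1}. We obtain $\E Q_i^r\sim(\sqrt{2\pi}\kappa_iw_i/\mu_i)^r$ for every integer $r\ge1$. Hence $\mu_iQ_i/(\sqrt{2\pi}\kappa_iw_i)\to1$ in $L^n$, and \eqref{cond} gives the claim. \QED

\pf{Theorem \ref{T2}} A route has $N\le n$, so there are finitely many. To construct one, start from $\vk0$. Pick a coordinate that has not reached its target $\tau_i$ and a vector $\vk v_k$ that moves it. Move along $\vk v_k$ until some new coordinate reaches its target, and repeat. The resulting $M$ contains a nonsingular triangular $N\times N$ submatrix, so this is a route.

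We use the notation of Step 4 above. Facts (F1)--(F3) hold under Assumption {\bf II}. For a scheme, let $\Theta^\circ$ be $\Theta$ with $\vk Y^\circ$ in place of $\vk Y$, and let
$$
I=\int\prod_{i=1}^n(q_i1_{J_i})((M\vk x)_i)\prod_{l=1}^Nf_{k_l}(x_l)1(x_l|\vk v_{k_l}|>\rho)\,d\vk x.
$$
By Lemma \ref{A3}, the $i$th factor in $\Theta$ has $L^r$ norm at most $C(1+\kappa_i)$. It is also at least $1$. So when all spacings $t_{l+1}-t_l$ are bounded below, the same lemma shows that it exceeds $\eta(1+\kappa_i)$ with probability at least $1-1/(2n)$. With (F3), every scheme satisfies
\begin{equation}\label{Th}
\Theta^\circ\sim\Theta\asymp\prod_i(1+\kappa_i).
\end{equation}

{\it Step 1: reduction to schemes.} Split the range of $Y_i$ at the big jumps whose $i$th coordinate is positive, and apply Lemma \ref{L2}. The first part has weight $q_i(0)=0$. Expanding the product over $i$ amounts to choosing the map $j$. The big jumps have density $e^{-T\bar\nu}\prod_lf_{k_l}(x_l)\,d\vk x\,d\vk t$, and $\bar\nu\to0$. Thus for each $K$ there is $N_0$ with
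$$
\E\prod_iQ_i\le(1+o(1))\sum_{\text{schemes},\ N\le N_0}I\,\Theta^\circ+O(u^{-K}).
$$
For a route, consider the event that the big jumps have exactly the types $k_1,\dots,k_N$ and sizes with $M\vk x\in\prod_iJ_i$. On it $\vk x/u\to\vk x^*$, since $M$ is injective. The types and $\vk x^*$ determine $j$, so for large $u$ these events are disjoint for distinct routes. Apply Lemma \ref{L2} to the single set $Y_i[t_{j(i)},t_{j'(i)})$ in each line. This gives
$$
\E\prod_iQ_i\ge(1-o(1))\sum_{\text{routes}}I\,\Theta^\circ-\negl.
$$

{\it Step 2: routes.} Let $\vk x_u$ attain the minimum in \eqref{cen}, and substitute $\vk x=\vk x_u+(M^\top\Sigma^{-1}M)^{-1/2}\vk z$. Then $|\Sigma^{-1/2}(M\vk x-\vk s)|^2=|\vk z|^2+o(1)$. By regular variation, $f_{k_l}(x_l)\sim f_{k_l}(ux_l^*)$ uniformly on the support of the integrand. Lemma \ref{L1}(b) and dominated convergence give
\begin{equation}\label{I}
I\sim(2\pi)^{N/2}\det(M^\top\Sigma^{-1}M)^{-1/2}\prod_lf_{k_l}(ux_l^*)\ge u^{-C}.
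\end{equation}

{\it Step 3: other schemes.} Fix a scheme that is not a route. Let $\Pi$ be the set of nonnegative solutions of $M\vk x=\vk\tau$ whose coordinates vanish at the zero columns of $M$. Since $M$ has nonnegative entries, $\Pi$ is a compact polytope. On the support of the integrand of $I$ we have $M\vk x/u\to\vk\tau$ uniformly. If $\Pi$ is empty, compactness gives $I=0$ for large $u$. Otherwise the distance from $\vk x/u$ to $\Pi$, ignoring the zero columns, tends to zero uniformly.

Every point of $\Pi$ is a convex combination of its finitely many vertices. So for each $\vk x$ in the support there is a vertex, with support $L$, such that
\begin{equation}\label{big}
\eta u\le x_l\le Cu\qquad\text{for all }l\in L.
\end{equation}
The columns of $M$ indexed by the support of a vertex are linearly independent. Hence deleting the jumps outside $L$ leaves a route, whose matrix $M_L$ consists of these columns. In that route, $j(i)$ becomes the last $l\in L$ with $M_{il}>0$. Our scheme is not a route, so at least one jump has been deleted.

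On the region \eqref{big}, integrate first over $(x_l)_{l\in L}$. There $f_{k_l}(x_l)\le Cf_{k_l}(u)$. By Lemma \ref{L1}(b), the integral is at most
$$
C\det(M_L^\top\Sigma^{-1}M_L)^{-1/2}\prod_{l\in L}f_{k_l}(u),
$$
whatever the other coordinates are. Integrating over each other coordinate gives a factor at most $\bar\nu\to0$. By \eqref{I}, this part of $I$ is of smaller order than the integral of the shorter route. There are finitely many vertices and schemes, so Step 1, \eqref{Th}, \eqref{I} and \eqref{cond} give \eqref{routes}. \QED

\pf{Examples \ref{E1} and \ref{E2}} In Example \ref{E1}, Theorem \ref{T1}(i) applies, and self-similarity gives $\kappa(\theta)=\theta^{\beta/H}\kappa(1)$. The clock has potential density $y^{\beta-1}/\Gamma(\beta)$ and meets the disjoint windows in order. By the Markov property, the part of the expectation in \eqref{soj} coming from the windows is
$$
\int_{J_1\times\dots\times J_n}\prod_ip_i(y_i)\frac{(y_i-y_{i-1})^{\beta-1}}{\Gamma(\beta)}\,d\vk y,\qquad y_0=0.
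$$
The claim follows from Lemma \ref{L1}(b),(d).

In Example \ref{E2}, $\tau_i=a_i/c_i$, $m_i^2=4a_ic_iu$, $\theta_i=2c_i$ and $w_i^2=\tau_iu/c_i^2$. A route contributes the order $u^{-\sum_l(\alpha_{k_l}+1/2)}$ to the sum in \eqref{routes}. If line $i$ uses no jump of $S_i$, then $\tau_i$ is a partial sum of the jumps of $S_0$. Hence every route has $N\ge g$. The unique dominant route therefore consists of $g$ jumps of $S_0$, with $x_l^*=z_l-z_{l-1}$. For it, $\det(M^\top\Sigma^{-1}M)=\prod_l\sum_{i\in G_l}w_i^{-2}$. By independence of increments, $\Theta$ is the integral in $\mathcal K$. \QED

\section{Proof of Theorem \ref{T3}}

\pf{Theorem \ref{T3}(i)} Put $y_0=u/(5c)$ and fix $K>0$. We first show that
\begin{align}
&\psi([0,y])\sim p(y)&&\text{uniformly for }0<y\le u/(2c),\label{h1}\\
&\psi([y,y+K])\sim p(y')&&\text{uniformly for }y\ge y_0,\ y'\in[y,y+K].\label{h2}
\end{align}
Let $b=b(y)$ and $\theta=\theta(y)$. Apply Lemma \ref{A1} to $\theta B_H(s)$ with thresholds $\theta(u+cs)$. Then
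$$
\mu=-\frac{b^2}2+\E\sup_s\Big(\theta(B_H(s)-B_H(y))+\theta c(y-s)-\frac{\theta^2}2(y^{2H}-s^{2H})\Big),
$$
and it is enough to show that the expectation is $o(1)$.

In \eqref{h1} we have $y^{2H}-s^{2H}\ge y^{2H-1}(y-s)$ and $u-cy\ge(u+cy)/3$. So the deterministic terms are at most $-b^2(y-s)/(6y)$. By self-similarity, the expectation is at most
$$
\E\sup_{t\ge0}(bB_H(t)-b^2t/6)=Cb^{(1-2H)/(1-H)}\to0.
$$
In \eqref{h2} the expectation is at most $C_K(\theta+b^2/y)\le C_Ky^{1-2H}\to0$. Also $b^2$ varies by $O(b^2/y)$ on $[y,y+K]$, so $p(y')\sim p(y)$. This proves both relations.

Let $T_0$ be the first passage time of $Y$ above $y_0$, and $T_{k+1}$ the first passage time above $Y(T_k)+K$. By \eqref{h1} and \eqref{h2}, $\psi(Y[0,T])$ is at most $1+o(1)$ times
$$
p(Y(T))1(T<T_0)+\sum_{k\ge0}p(Y(T_k))1(T_k\le T)+p(Y(T_0-))1(T_0\le T,\,Y(T_0)>2y_0).
$$
Here, if $Y(T_0)\le2y_0$, the term $k=0$ covers all of $[0,Y(T_0)+K]$.

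Let $\epsilon=\pk{Y(T)\ge K}$. By the strong Markov property and \eqref{h2},
$$
(1-\epsilon)\sum_k\E[p(Y(T_k));T_k\le T]\le\sum_k\E[p(Y(T_k));T_k\le T<T_{k+1}]\le(1+o(1))\E[p(Y(T));T_0\le T].
$$
The third term needs a jump larger than $y_0$. By the compensation formula, and since $p$ increases on $[0,2y_0]$, its mean is at most
$$
\nu(y_0,\infty)\int_0^T\E[p(Y(t));Y(t)\le y_0]\,dt\le\frac{T\,\nu(y_0,\infty)}{\pk{Y(T)\le y_0}}\,\E\,p(Y(T))=o(\E\,p(Y(T))).
$$
Hence $\limsup\varphi_T(u)/\E\,p(Y(T))\le1/(1-\epsilon)$. Let $K\to\infty$. The inequality $\varphi_T(u)\ge\E\,p(Y(T))=\pk{Z(T)>u}$ is trivial. \QED

\pf{Theorem \ref{T3}(ii)} First let $c>0$ and $T<\infty$. Take a continuous partition of unity $(\chi_l)_{l\in\mathbb Z}$ on $(0,\infty)$, with $\chi_l$ supported in $[(1+1/u)^l,(1+1/u)^{l+2}]$. Let $\theta_l^-$ and $\theta_l^+$ be the least and greatest values of $\theta(\cdot)$ on this interval.

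For $h=T2^{-j}$, apply Proposition \ref{P} to the positive terms of $Y(0),Y(h),\dots,Y(T)$. By monotonicity in $\theta$, we may use the weights $\sum_l\chi_l(y_k)e_{\theta_l^\pm}(k)$. For fixed $\theta$, the weight $e_\theta$ of a point depends only on the later increments of $Y$. So, with the measures $dF^h_\theta$ of Lemma \ref{A3},
\begin{equation}\label{grid}
\E\,\psi(\{Y(0),Y(h),\dots,Y(T)\})=(1+o(1))\sum_l\int_{[0,T]}\E[(p\chi_l)(Y(T-t))]\,dF^h_{\theta_l^\pm}(t).
\end{equation}
The $o(1)$ is uniform in $Y$, $T$ and $h$.

Fix $u$ and let $h\to0$. The left side tends to $\varphi_T(u)$, by right-continuity of $Y$. On the right, the integrands are continuous in $t$ and $dF_\theta^h\to dF_\theta$ weakly. The $l$th term is at most $\sup(p\chi_l)F_{\theta_l^+}(T)$. These bounds are summable, because $F_\theta(T)$ grows at most polynomially in $\theta$, while $p$ decays faster than any power at $0$ and $\infty$. Thus, uniformly in $Y$ and $T$,
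\begin{equation}\label{Spm}
\varphi_T(u)\sim S_T^\pm:=\sum_l\int_{[0,T]}\E[(p\chi_l)(Y(T-t))]\,dF_{\theta_l^\pm}(t).
\end{equation}
The measure $dF_\theta$ has a unit atom at $0$ and a density $F_\theta'$ that is nondecreasing in $\theta$. So the right side of \eqref{univ} lies between $S_T^-$ and $S_T^+$. This proves \eqref{univ} for $T<\infty$.

By Lemma \ref{A3}, $dF_\theta-\kappa(\theta)dt$ is a positive measure of mass at most $C_0$. Also $\E(p\chi_l)(Y(t))\to0$ as $t\to\infty$. Hence, for fixed $u$ and $T\to\infty$,
$$
S_T^\pm\to\sum_l\kappa(\theta_l^\pm)\,\E\int_0^\infty(p\chi_l)(Y(t))\,dt.
$$
These limits enclose the right side of \eqref{univ} for $T=\infty$. The uniformity in \eqref{Spm} settles this case.

Finally let $c=0$, and fix $\zeta\in(2,1/H)$. Proposition \ref{P} applies on the event $Y(T)\le u^\zeta$. On its complement, the points up to $u^\zeta$ contribute at most $2$ to the last-exit sum, because deleting later points increases their weights. The other points contribute at most $\W_u([0,Y(T)])\le C(1+u^{1/H}Y(T))$. So, by the exponential moment, \eqref{grid} holds with an additive error $O(e^{-\eta u^\zeta})$. This is $o(\varphi_T(u))$, since $\varphi_T(u)\ge e^{-Cu^2}$. The exponential moment also gives the domination as $l\to+\infty$, and the rest is unchanged. \QED

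\pf{Corollary \ref{C2}} Let $Y^*$ have density proportional to $p(y)y^{T-1}e^{-y}$. By \eqref{univ} and the form of the gamma densities,
\begin{equation}\label{gam}
\frac{\varphi_T(u)}{\pk{Z(T)>u}}\sim\E\int_{[0,T)}(Y^*)^{-t}\,\frac{\Gamma(T)}{\Gamma(T-t)}\,dF_{\theta(Y^*)}(t).
\end{equation}
Put $y_u=u$ if $c>0$ and $y_u=u^{2/(1+2H)}$ if $c=0$. Outside $[y_u/C,Cy_u]$, the function $b^2(y)/2+y$ exceeds twice its minimum, and this minimum is at least $u^\eta$. The inner integral in \eqref{gam} is polynomially bounded in $u$, $Y^*$ and $1/Y^*$. So we may restrict to $Y^*\asymp y_u$, where $\theta=\theta(Y^*)\to\infty$.

Put $L=\log(1/\delta_\theta)=H^{-1}\log\theta$ and fix $x>0$. The L\'evy density is $e^{-y}/y$. So the number $N$ of jumps larger than $\sqrt L\,\delta_\theta$ up to time $x/L$ is Poisson with mean tending to $x$. The other jumps have total mean at most $x\delta_\theta/\sqrt L$. Hence $Y[0,x/L]$ consists of $1+N$ clusters, at distances at least $\sqrt L\,\delta_\theta$, whose diameters are $o(\delta_\theta)$ in probability. Each cluster has Wills functional $1+o(1)$, by Lemma \ref{A1} and Dudley's bound. Lemmas \ref{A2}(b) and \ref{A3} now give
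$$
F_\theta(x/L)\to1+x,\qquad F_\theta(x/L)\le C(1+x).
$$
So the integral in \eqref{gam} equals $1+L/\log y_u+o(1)$. If $c>0$, then $\theta\asymp u^{1-2H}$ and $L/\log y_u\to1/H-2$. If $c=0$, then $\theta\asymp y_u^{1/2-H}$ and $L/\log y_u\to1/(2H)-1$. \QED

\section{Appendix}

In this section the constants depend on $X$, but not on $\theta$ or $Y$. The first inequality below is due to Vitale \cite{Vit} when $g_k=V_k/2$. The second follows the approach of \cite{Lif}. Both extend to continuous fields by monotone approximation.

\begin{lem}\label{A1}
Let $(G_k)$ be a finite centered Gaussian family with variances $V_k$. Let $g_k\in\mathbb R$, and put $Q=\max_k(G_k-g_k)$ and $\mu=\E\max_k(G_k-g_k+V_k/2)$. Then $\E e^Q\le e^\mu$. If $\mu<0$, then $\pk{Q>0}\le\Psi(\sqrt{-2\mu})$.
\end{lem}

\pf{Lemma \ref{A1}} Write $G_k=\langle h_k,\mathcal N\rangle$ with $\mathcal N$ a standard normal vector. The dual form of Talagrand's transport inequality \cite{BG} states that, for Lipschitz $f$,
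$$
\E\exp\inf_y\big(f(y)+|\mathcal N-y|^2/2\big)\le\exp\E f(\mathcal N).
$$
For $f(y)=\max_k(\langle h_k,y\rangle-g_k+V_k/2)$ the infimum is at least $Q$. This gives the first claim.

Let $\mu<0$. Then all $g_k>0$, so $\pk{Q<0}>0$. We may assume $\pk{Q>0}=\Psi(x)$ with $x$ finite. Since $Q$ is a convex function of $\mathcal N$, Ehrhard's inequality \cite{Ehr} shows that $t\mapsto\Psi^{-1}(\pk{Q>t})$ is concave. So this function is at most $x+t/a$ for some $a>0$. That is, $Q$ dominates a normal variable with mean $-ax$ and variance $a^2$ stochastically. Hence $\mu\ge a^2/2-ax$, and $x\ge a/2-\mu/a\ge\sqrt{-2\mu}$. \QED

Call the intervals $[j\delta_\theta,(j+1)\delta_\theta)$ the $\theta$-cells.

\begin{lem}\label{A2}
\begin{itemize}
\item[(a)] $\W_\theta$ is monotone, subadditive and translation invariant. With a standard exponential variable $\mathcal E$ independent of $X$, the weights \eqref{e} are
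$$
e_\theta(k)=\pk{X(y_l-y_k)+\mathcal E/\theta\le\theta\sigma^2(y_l-y_k)/2\ \text{ for all }l>k}.
$$
In particular they are nondecreasing in $\theta$, and adding later points does not increase them.
\item[(b)] If $\sup A\le\inf B$, then, summing over the $\theta$-cells $I$ that meet $A$,
$$
0\le\W_\theta(A)+\W_\theta(B)-\W_\theta(A\cup B)\le C\sum_Ie^{-\eta(\dist(I,B)/\delta_\theta)^\eta}\le C_0.
$$
\item[(c)] $\W_\theta(A)$ is comparable to the number of $\theta$-cells that meet $A$.
\end{itemize}
\end{lem}

\pf{Lemma \ref{A2}} Let $U(s)=\exp(\theta X(s)-\theta^2\sigma^2(s)/2)$ and $U_A=\sup_AU$. Under the measure with density $U(y)$, the process $U(y+\cdot)/U(y)$ has the law of $U$. This gives translation invariance and $e_\theta(k)=\E(1-\max_{l>k}U(y_l-y_k))_+$, which is the formula in (a). Monotonicity and subadditivity are clear.

By \eqref{pot} and Dudley's bound, $\E\sup_I\theta X\le C$ for each $\theta$-cell $I$. So $\W_\theta(I)\le C$ by Lemma \ref{A1}. With $\overline G=\theta(X(s)+X(t))/2$,
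$$
\sqrt{U(s)U(t)}=\exp\big(\overline G-\tfrac12\Var\overline G-\theta^2\sigma^2(|t-s|)/8\big).
$$
Lemma \ref{A1} and \eqref{pot} therefore give, for two $\theta$-cells,
\begin{equation}\label{ov}
\E(U_I\wedge U_{I'})\le\E\sqrt{U_IU_{I'}}\le Ce^{-\eta(\dist(I,I')/\delta_\theta)^\eta}.
\end{equation}
The difference in (b) equals $\E(U_A\wedge U_B)$. Summing \eqref{ov} over the cells $I$ meeting $A$ and $I'$ meeting $B$ proves (b).

The upper bound in (c) follows from subadditivity. For the lower bound, list the cells meeting $A$ in order and take a point of $A$ from every $K_0$th one, starting with the first. Apply $\max_kx_k\ge\sum_kx_k-\sum_{k<l}x_k\wedge x_l$ to the values of $U$ at these points. Since $\E U(s)=1$, \eqref{ov} gives the claim for $K_0$ large. \QED

For a subordinator $Y$ and $h>0$, let $dF_\theta^h$ be the measure on $\{0,h,2h,\dots\}$ whose mass at $kh$ is the mean last-exit weight of the first term of $Y(0),Y(h),\dots,Y(kh)$.

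\begin{lem}\label{A3}
For every subordinator $Y$, all $\theta,t>0$ and $r\ge2$,
$$
\kappa(\theta)t\le F_\theta(t)\le\kappa(\theta)t+C_0,\qquad\kappa(\theta)\asymp\Phi(1/\delta_\theta),\qquad\|\W_\theta(Y[0,t])-\kappa(\theta)t\|_r\le C_r(1+\kappa(\theta)t)^{3/4}.
$$
The function $F_\theta$ is concave, with $F_\theta(0+)=1$. The measure $dF_\theta$, including a unit atom at $0$, is nondecreasing in $\theta$. On $[0,T]$ it is the weak limit of $dF_\theta^h$ as $h=T2^{-j}\to0$.
\end{lem}

\pf{Lemma \ref{A3}} Consider the successive times at which $Y$ has advanced by more than $\delta_\theta$ since the previous one, starting from time $0$. They form a renewal process. By Lemma \ref{A2}(c), $\W_\theta(Y[0,t])$ is comparable to the number of these times in $[0,t]$. By \eqref{mar}, their spacings, multiplied by $\Phi(1/\delta_\theta)$, lie stochastically between two fixed positive variables with finite means. Hence
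$$
\eta\,t\Phi(1/\delta_\theta)\le F_\theta(t)\le\|\W_\theta(Y[0,t])\|_r\le C_r(1+t\Phi(1/\delta_\theta)).
$$
By Lemma \ref{A2}, $F_\theta$ is subadditive and $F_\theta-C_0$ is superadditive. So $\kappa=\kappa(\theta)$ exists and the first two relations hold.

For the third we may assume $\kappa t\ge1$. Split $[0,t]$ into $N=\lceil\sqrt{\kappa t}\rceil$ equal parts. Their Wills functionals are i.i.d., with means within $C_0$ of $\kappa t/N$ and $L^r$ norms at most $C_r\sqrt{\kappa t}$. Their sum is within $C_0N$ of $\W_\theta(Y[0,t])$. By the Marcinkiewicz--Zygmund inequality, the centered sum has $L^r$ norm at most $C_r\sqrt{N\kappa t}\le C_r(\kappa t)^{3/4}$.

By stationarity of the increments of $Y$, the masses of $dF_\theta^h$ telescope. The mass of $[0,kh]$ is thus $\E\,\W_\theta(\{Y(0),Y(h),\dots,Y(kh)\})$. By right-continuity of $Y$, it increases to $F_\theta(t)$ when $t=kh$ is a fixed dyadic multiple of $T$ and $h\to0$. This gives the weak convergence. By Lemma \ref{A2}(a), the masses are nonincreasing in $k$ and nondecreasing in $\theta$. So $F_\theta$ is concave and $dF_\theta$ is nondecreasing in $\theta$. Finally, $F_\theta(0+)=1$ by dominated convergence. \QED

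\end{document}
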